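# Isometries in finite combinatorial dimension: sharp denominators and a higher-dimensional Serre lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every isometry of an injective metric space of combinatorial dimension at most $N$ is semisimple. For automorphisms of graphs of combinatorial dimension at most $N$, translation lengths have denominator at most $N$. This is optimal and improves Haettel's bound $2N$. We then treat finitely many isometries at once. Their joint minimal displacement is attained, and it is determined exactly by the translation lengths of words of length at most $2N$, which is again optimal. In particular, a finitely generated group without a fixed point contains a hyperbolic word of length at most $2N$. No properness or cell structure is assumed. We also obtain a Bochi-type inequality for higher-rank hyperbolic spaces.

## 1. Introduction

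A metric space $X$ is *injective* if closed balls $B(x_j,r_j)$ have a common point whenever $r_j+r_k\ge d(x_j,x_k)$ for all $j,k$. Every metric space $X$ has an injective hull $E(X)$, to which its isometries extend.

The *combinatorial dimension* $\dim_c X$ is the supremum of $\dim E(F)$ over finite subsets $F\subset X$. Each $E(F)$ embeds in $E(X)$, so $\dim_cX$ is at most the topological dimension of $E(X)$. We identify a connected graph with its vertex set. Throughout, $N\ge1$ is an integer.

For an isometry $g$, put
$$\tau(g)=\lim_n \frac{d(x,g^nx)}n,\qquad \operatorname{Min}(g)=\{p: d(p,gp)=\tau(g)\}.$$
For a finite nonempty set $S$ of isometries, following [BF], put
$$L(S)=\inf_x\max_{s\in S}d(x,sx),\qquad \ell(S)=\lim_n\max_{w\in S^n}\frac{d(x,wx)}n,\qquad \lambda_k(S)=\max_{1\le j\le k}\ \max_{w\in S^j}\frac{\tau(w)}j .$$
One always has $\lambda_k(S)\le \ell(S)\le L(S)$.

### Previous results

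* Haettel [H] proved that an automorphism of a Helly graph of combinatorial dimension $N$ is elliptic or hyperbolic. Its translation length is rational with denominator at most $2N$. It has a fixed vertex or an axis in the subdivision with edge length $1/(2\cdot N!)$.
* For general injective spaces, semisimplicity was known for elements of groups acting properly and cocompactly on a proper space (Descombes–Lang [DL]).
* Haettel and Osajda [HO] proved that a finitely generated group of elliptic automorphisms of a graph of finite combinatorial dimension has bounded orbits. Their theorem gives no bound on the length of a hyperbolic word. They conjecture the same conclusion for finite-dimensional complexes with an injective metric [HO, §2.1].
* For finite-dimensional CAT(0) spaces, fixed point theorems were recently proved by Hou, Izeki, Ji, Karlsson and Wu [HIJKW] for groups of bounded exponent, and by Schillewaert [S] under a uniform elliptic gap hypothesis.
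* In an $N$-dimensional CAT(0) cube complex, Gupta, Jankiewicz and Ng [GJN, Lemma 4.2] find a hyperbolic word of length at most $2N$ in two elliptic isometries whose fixed sets are separated by a hyperplane.
* Breuillard and Fujiwara [BF] proved that $L(S)=\lambda_2(S)$ in trees, a quantitative form of Serre's lemma. They also proved $L(S)\le\lambda_2(S)+O(\delta)$ in geodesic $\delta$-hyperbolic spaces, strengthening the Berger–Wang identity of Oregón-Reyes [O].

### New results

**Theorem A.**

1. *Let $X$ be injective with $\dim_cX\le N$, and let $g$ be an isometry. Then $\operatorname{Min}(g)\neq\emptyset$, so $g$ fixes a point or translates a geodesic line. For every $x\in X$,*
$$d(x,\operatorname{Min}(g))=\tfrac12\max_{0\le k\le N}\big(d(x,g^kx)-k\tau(g)\big).$$
2. *Let $g$ be an automorphism of a connected graph $\Gamma$ with $\dim_c\Gamma\le N$. Then $q\tau(g)\in\mathbb Z$ for some integer $1\le q\le N$. Moreover, there is $p\in E(\Gamma)$, with all distances to vertices in $\frac1{2q}\mathbb Z$, such that $d(p,g^np)=|n|\tau(g)$ for all $n\in\mathbb Z$.*

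Part 1 extends Haettel's classification from Helly graphs to all injective spaces of finite combinatorial dimension. Part 2 replaces his denominator bound $2N$ by the optimal bound $N$, and his subdivision factor $2\cdot N!$ by $2q\le 2N$.

Our main theorem concerns several isometries.

**Theorem B.** *Let $X$ be injective with $\dim_cX\le N$. Let $g_1,\dots,g_m$ be isometries and $r_1,\dots,r_m\ge0$. For a word $w$ in the letters $g_j^{\pm1}$, let $c(w)$ be the sum of the corresponding numbers $r_j$. The set*
$$P=\{p\in X: d(p,g_jp)\le r_j\text{ for all }j\}$$
*is nonempty if and only if $\tau(w)\le c(w)$ for every word of length at most $2N$. In that case, for every $x\in X$,*
$$d(x,P)=\tfrac12\max_{|w|\le 2N-1}\big(d(x,wx)-c(w)\big).$$

Taking all $r_j$ equal to $\lambda_{2N}(S)$ gives the following.

**Corollary C.** *For $X$ as above and a finite symmetric set $S$ of isometries, the infimum $L(S)$ is attained and*
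$$L(S)=\ell(S)=\lambda_{2N}(S).$$
*In particular, either $\langle S\rangle$ fixes a point, or some word of length at most $2N$ has positive translation length.*

This proves the injective case of the Haettel–Osajda conjecture, in the stronger form of arbitrary isometric actions on injective spaces of finite topological dimension. Applied to $E(\Gamma)$, it also makes their theorem on graphs uniform. For example, suppose a group acts metrically properly on a Helly graph of combinatorial dimension $N$. Then a finite symmetric subset generates a finite group as soon as all its words of length at most $2N$ have finite order.

The CAT(0) analogues of these statements are false. The hyperbolic plane has parabolic isometries, and Euclidean $\mathbb R^4$ has finitely generated groups of elliptic isometries with no common fixed point (see [BF, §9]).

Our method also applies to the $(N,\delta)$-hyperbolic spaces of Jørgensen and Lang, defined in §2.

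**Theorem D.** *There is a constant $C_N$ such that every finite symmetric set $S$ of isometries of an $(N,\delta)$-hyperbolic metric space satisfies*
$$\ell(S)\le\lambda_{2N}(S)+C_N\delta.$$
*Consequently $\ell(S)=\sup_k\lambda_k(S)$.*

For symmetric sets, this extends the results of [BF, O] from $N=1$ to all $N$. It covers every hierarchically hyperbolic group with its coarsely injective metric [JL, Corollary 1.6]. The constant $C_N$ is not made explicit.

The proofs do not use the results of [H] or [HO]. Examples showing sharpness are in §7.

## 2. Preliminaries

Let $I=\{\pm1,\dots,\pm(N+1)\}$. An *exchange* is a fixed-point-free permutation $\pi\ne-\mathrm{id}$ of $I$. A metric space is *$(N,\delta)$-hyperbolic* if for every family of points $(x_i)_{i\in I}$, repetitions allowed, there is an exchange $\pi$ with
$$\sum_{i\in I} d(x_i,x_{-i})\le\sum_{i\in I} d(x_i,x_{\pi i})+2\delta. \tag{1}$$
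See [JL, Definition 1.1 and Lemma 2.1]. We use three known facts.

* $\dim_cX\le N$ if and only if $X$ is $(N,0)$-hyperbolic (Dress [D, Theorem 9]; see also [JL]).
* If $X$ is $(N,\delta)$-hyperbolic, so is $E(X)$ [JL, §4].
* $E(X)$ is the set of functions $f\colon X\to\mathbb R$ satisfying $f(x)=\sup_y(d(x,y)-f(y))$ for all $x$, with the sup metric. The distance from $f$ to $x\in X$ is $f(x)$, and isometries act by $gf=f\circ g^{-1}$ [L, §3].

An *alphabet* is a finite set $A$ with an involution $s\mapsto\bar s$. Words are not assumed reduced, and the empty word is allowed. For $w=s_1\cdots s_k$, put $|w|=k$ and $\bar w=\bar s_k\cdots\bar s_1$. A *factor* is a subword of consecutive letters. A *weight* is a function $c\colon A\to[0,\infty)$ with $c(\bar s)=c(s)$, extended additively to words.

For words $(w_i)_{i\in I}$, the sum $\sum_i c(\bar w_iw_{\pi i})=2\sum_i c(w_i)$ does not depend on the permutation $\pi$.

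We say that $A$ *acts* on $X$ if each letter is assigned an isometry, with $\bar s$ acting as $s^{-1}$. Given a weight, put
$$\Delta_x(w)=d(x,wx)-c(w).$$
If $X$ is $(N,\delta)$-hyperbolic, applying (1) to the points $w_ix$ gives an exchange with
$$\sum_i\Delta_x(\bar w_iw_{-i})\le\sum_i\Delta_x(\bar w_iw_{\pi i})+2\delta. \tag{2}$$

We repeatedly use Fekete's lemma: a subadditive sequence satisfies $\lim D_n/n=\inf_{n\ge1} D_n/n$.

**Lemma 1 (cutting a word).** *Let $h\ge1$ be an integer, let $w$ have length $n\ge2Nh$, and put $m=\lfloor n/2\rfloor$. For $1\le i\le N+1$, write $w=\bar w_iw_{-i}$ with $|w_i|=m-(i-1)h$. For any exchange $\pi$, the lengths $n_i=|\bar w_iw_{\pi i}|$, $i\in I$, have average $n$, and*
$$h\le\max_i|n_i-n|\le2Nh.$$

*Proof.* We have $\sum n_i=2\sum|w_i|=|I|n$. The lengths of the words $w_i$ are
$$m-Nh,\ \dots,\ m-h,\ m,\ n-m,\ n-m+h,\ \dots,\ n-m+Nh.$$
Two of these belonging to different pairs $\{i,-i\}$ differ by at least $h$. Some $i$ has $\pi i\notin\{i,-i\}$, and $n_i-n=|w_{\pi i}|-|w_{-i}|$. This gives the lower bound.

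The sum of two entries in different positions of the list lies between $2m-(2N-1)h$ and $2(n-m)+(2N-1)h$. Since $n-2m\le1\le h$, this gives the upper bound. ∎

Given a real sequence $(D_n)_{n\ge0}$, say that $n$ *spreads* if there are integers $n_i\ge0$, $i\in I$, such that:

* the $n_i$ are not all equal to $n$, and their average is at most $n$;
* the average of the $D_{n_i}$ is at least $D_n$.

**Lemma 2.** *Let $K\ge1$. Suppose that $D_n/n\to\kappa\in\mathbb R$ and that every $n\ge K$ spreads.*

*(a) For every $t\ge\max(\kappa,0)$, we have $\sup_n(D_n-nt)=\max_{n<K}(D_n-nt)$.*

*(b) Suppose also that $\kappa\ge0$, that the $D_n$ are integers with $D_n\ge n\kappa$, and that for large $n$ one can take all $|n_i-n|\le Q$. Then $q\kappa\in\mathbb Z$ for some integer $1\le q\le Q$.*

*Proof.* (a) By continuity we may assume $t>\max(\kappa,0)$. Then $e_n=D_n-nt$ tends to $-\infty$. Let $n$ be its least maximizer. If $n\ge K$, the average of the $e_{n_i}$ is at least $e_n$, so all the $n_i$ are maximizers. But some $n_i<n$, a contradiction.

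(b) By (a) and the hypothesis, $e_n=D_n-n\kappa$ is bounded. Let $\mu=\limsup e_n$. Take a sequence of indices $n\to\infty$ along which $e_n\to\mu$ and each difference $n_i-n$ is constant. The average of the $e_{n_i}$ is at least $e_n$, and each has limit superior at most $\mu$. Hence each $e_{n_i}$ tends to $\mu$. Choose $i$ with $q=n_i-n\ne0$. The integers $D_{n+q}-D_n$ converge to $q\kappa$, so $|q|\kappa\in\mathbb Z$. ∎

The next lemma needs no assumption on dimension. It adapts the averaging argument of Dress and Lang [D; L, §3].

**Lemma 3.** *Let $A$ act on an injective space $X$, let $c$ be a weight, and let $x\in X$. Put*
$$P=\{p:d(p,sp)\le c(s)\text{ for all }s\in A\},\qquad M=\sup_w\Delta_x(w).$$
*Then $P\ne\emptyset$ if and only if $M<\infty$, and in that case $d(x,P)=M/2$.*

*Proof.* If $p\in P$, then $d(x,wx)\le2d(x,p)+c(w)$ for all $w$, so $M\le2d(x,p)$.

Conversely, suppose $M<\infty$. Let $\mathcal F$ be the set of functions $f\colon X\to\mathbb R$ satisfying
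$$f(y)+f(z)\ge d(y,z),\qquad f(sy)\le f(y)+c(s)$$
for all $y,z,s$. Since $d(ux,vx)\le M+c(u)+c(v)$ for all words $u,v$, the set $\mathcal F$ contains
$$f_0(y)=M/2+\inf_w\big(d(y,wx)+c(w)\big).$$
Members of $\mathcal F$ are nonnegative, and pointwise infima of chains stay in $\mathcal F$. By Zorn's lemma there is a minimal $f\in\mathcal F$ with $f\le f_0$.

Put $f^*(y)=\sup_z(d(y,z)-f(z))$, so $f^*\le f$. Since $f(z)\le f(sz)+c(s)$, we have $f^*(sy)\le f^*(y)+c(s)$. Also $f^*(y)+f(z)\ge d(y,z)$. Therefore $(f+f^*)/2\in\mathcal F$, and minimality gives $f=f^*$.

By injectivity there is $p$ with $d(p,y)\le f(y)$ for all $y$. Then
$$f(y)=f^*(y)\le\sup_z\big(d(y,z)-d(p,z)\big)\le d(p,y),$$
so $f=d(p,\cdot)$. Hence $d(p,sp)=f(sp)\le f(p)+c(s)=c(s)$, and $d(p,x)\le f_0(x)\le M/2$. ∎

## 3. Proof of Theorem A

**Part 1.** Put $\tau=\tau(g)$ and $D_n=d(x,g^nx)\ge n\tau$. Let $n\ge N+1$. For $1\le i\le N+1$, put $t_i=i$ and $t_{-i}=n+i$. Apply (1) to the points $g^{t_i}x$, and put $n_i=|t_i-t_{\pi i}|$ for the resulting exchange. The average of the $D_{n_i}$ is at least $D_n$.

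The number $u=N+\frac32$ lies between $t_i$ and $t_{-i}$ for every $i$. Hence $\sum n_i\le2\sum|t_i-u|=|I|n$. Furthermore:

* if $i$ and $\pi i$ have the same sign, then $n_i\le N<n$;
* otherwise $|n_i-n|\le N$, and $n_i=n$ only if $\pi i=-i$.

Since $\pi\ne-\mathrm{id}$, the index $n$ spreads. Lemma 2(a) gives
$$\sup_n(D_n-n\tau)=\max_{0\le n\le N}(D_n-n\tau). \tag{3}$$

Apply Lemma 3 to the alphabet $\{g,\bar g\}$ with constant weight $\tau$. Free reduction of a word does not decrease $\Delta_x$, so $M$ is the number in (3). Also $P=\operatorname{Min}(g)$, because $d(p,gp)\ge\tau$ for all $p$. This proves nonemptiness and the distance formula.

For $p\in\operatorname{Min}(g)$ we have $d(p,g^np)=|n|\tau$, by the triangle inequality and Fekete's lemma. If $\tau>0$, the translates of a geodesic from $p$ to $gp$ therefore form a geodesic line.

**Part 2: the denominator.** Apply the above to $X=E(\Gamma)$ with $x$ a vertex, so that the $D_n$ are integers. If $\tau=0$, take $q=1$.

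Suppose $\tau>0$. By (3), $D_n=n\tau+O(1)$. If some $i$ and $\pi i$ have the same sign, then
$$(2N+2)n\tau\le\sum_iD_{n_i}\le(2N+1)n\tau+O(1),$$
which is impossible for large $n$. So Lemma 2(b) applies with $Q=N$.

**Part 2: the point $p$.** Take $f\in\operatorname{Min}(g)\subset E(\Gamma)$, viewed as a function on $\Gamma$. We claim that $f$ takes finitely many values modulo $\mathbb Z$.

If not, choose vertices $x_1,\dots,x_{N+1}$ such that the $2N+2$ classes $\theta_{\pm i}=\pm f(x_i)\in\mathbb R/\mathbb Z$ are distinct. Choose $\eta>0$ so that their mutual distances exceed $(2N+4)\eta$. Put
$$e(y,z)=f(y)+f(z)-d(y,z)\ge0,$$
and choose vertices $x_{-i}$ with $e(x_i,x_{-i})<\eta$. Then $f(x_j)$ is within $\eta$ of $\theta_j$ modulo $\mathbb Z$, for all $j\in I$.

By (1), some exchange satisfies $\sum_je(x_j,x_{\pi j})<(2N+2)\eta$. Thus $\theta_j+\theta_{\pi j}$ is within $(2N+4)\eta$ of $0$ for every $j$. This forces $\pi=-\mathrm{id}$, a contradiction.

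By the claim, the supremum in $f(y)=\sup_z(d(y,z)-f(z))$ is always attained. Let $\rho\colon\mathbb R\to\frac1{2q}\mathbb Z$ fix $\frac1q\mathbb Z$ and send each complementary open interval to its midpoint. This map is odd and nondecreasing, and it commutes with translations by $\frac1q\mathbb Z$. So $p=\rho\circ f$ satisfies $p(y)=\max_z(d(y,z)-p(z))$, that is, $p\in E(\Gamma)$.

Finally, $|f(gy)-f(y)|\le\tau$ for all $y$, and $\tau\in\frac1q\mathbb Z$. The same inequality therefore holds for $p$, so $p\in\operatorname{Min}(g)$. ∎

## 4. A periodicity theorem for words

The following statement is the core of Theorems B and D.

**Theorem 4.** *Let $\mathcal L$ be a set of words over an alphabet, such that:*

* *(L1) $\mathcal L$ is closed under taking factors and under $w\mapsto\bar w$, and it contains no word $\bar ss$ with $s$ a letter;*
* *(L2) whenever $\bar w_iw_{-i}\in\mathcal L$ for all $i\in I$, there is an exchange $\pi$ with $\bar w_iw_{\pi i}\in\mathcal L$ for all $i$.*

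*If $\mathcal L$ contains a word of length $2N$, then it contains all powers of some word $w$ with $1\le|w|\le2N$.*

We pass to two-sided infinite words, viewed as pairs of rays. If the two rays in each pair can consistently be given opposite nonzero signs, a lexicographic argument finishes the proof. The main work is to construct such signs.

### Systems and signs

A *ray* is an infinite word $\beta=\beta_1\beta_2\cdots$. Write $\beta[n]$ for its prefix of length $n$, and $T$ for the shift that deletes the first letter. Rays carry the compact product topology.

A *system* over an alphabet $A$ is a nonempty closed set $Y$ of pairs of rays such that:

* (S1) if $(\alpha,\beta)\in Y$, then $(\beta,\alpha)\in Y$ and $\alpha_1\ne\beta_1$;
* (S2) if $(\alpha,s\beta)\in Y$ with $s\in A$, then $(\bar s\alpha,\beta)\in Y$;
* (S3) whenever $(\gamma_i,\gamma_{-i})\in Y$ for all $i\in I$, there is an exchange $\pi$ with $(\gamma_i,\gamma_{\pi i})\in Y$ for all $i$.

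These three properties pass from any set of pairs to its closure. For (S3), this is because there are only finitely many exchanges.

A *ray of $Y$* is a member of a pair in $Y$. A *word of $Y$* is a prefix of such a ray. By (S1) and (S2), words of $Y$ are closed under factors and under $w\mapsto\bar w$. Moreover, $\bar uv$ is a word of $Y$ if and only if $(u\alpha,v\beta)\in Y$ for some $\alpha,\beta$.

Call $Y$ *bad* if no ray $\beta$ of $Y$ satisfies $T^k\beta=\beta$ with $1\le k\le2N$. We will show that bad systems do not exist.

A *sign* on $Y$ is a map $\varepsilon\colon A\to\{-1,0,1\}$ with $\varepsilon(\alpha_1)=-\varepsilon(\beta_1)$ for all $(\alpha,\beta)\in Y$. The zero map is always a sign. The sign of a ray means the sign of its first letter. For each two-letter word $st$ of $Y$,
$$\varepsilon(\bar s)=-\varepsilon(t). \tag{4}$$

A nonempty word $s_1\cdots s_k$ of $Y$ is *neutral* if $\varepsilon(s_1)=\varepsilon(\bar s_k)=0$. The *gap* of $(Y,\varepsilon)$ is the least length of a neutral word, or $\infty$ if there is none.

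The use of a lexicographically maximal word in the next lemma comes from Ufnarovskii's independence theorem for matrices [U].

**Lemma 5.** *A bad system with any sign has gap at most $2N+1$.*

*Proof.* Order $A$ and fix a ray $\alpha$ of $Y$. By compactness there is a lexicographically largest $\beta$ with $(\alpha,\beta)\in Y$. Put $\alpha^k=\overline{\beta[k]}\,\alpha$ and $\beta^k=T^k\beta$, so that $(\alpha^k,\beta^k)\in Y$. If $(\alpha^k,\gamma)\in Y$, then $(\alpha,\beta[k]\gamma)\in Y$. Hence
$$(\alpha^k,\gamma)\in Y\ \Longrightarrow\ \gamma\le\beta^k. \tag{5}$$

Suppose that $N+1$ distinct rays $\beta^{k_1},\dots,\beta^{k_{N+1}}$ have the same nonzero sign. Apply (S3) to $\gamma_j=\beta^{k_j}$ and $\gamma_{-j}=\alpha^{k_j}$, for $j>0$. Because of the signs, the resulting exchange $\pi$ interchanges positive and negative indices. By (5), for every $j>0$,
$$\gamma_{\pi(-j)}\le\gamma_j\qquad\text{and}\qquad\gamma_{\pi^{-1}(-j)}\le\gamma_j.$$
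A permutation of a finite totally ordered set that moves no element upwards is the identity. So $\pi(-j)=\pi^{-1}(-j)=j$ for all $j>0$. This says $\pi=-\mathrm{id}$, a contradiction.

Since $Y$ is bad, any $2N+1$ consecutive rays $\beta^k$ are distinct. At most $N$ of them are positive and at most $N$ are negative, so one has sign zero. Thus there are $k<l\le k+2N+1$ such that $\beta^k$ and $\beta^l$ have sign zero. By (4), the word $\beta_{k+1}\cdots\beta_l$ is neutral. ∎

**Lemma 6 (refining a sign).** *Let $(Y,\varepsilon)$ be a signed system over $A$. Let $B\subset A$ be invariant under the involution, and suppose that every sufficiently long word of $Y$ contains a letter of $B$. Then there are a signed system $(Y',\varepsilon')$ over an alphabet $A'$ and an involution-preserving map $A'\to A$ such that:*

* *pairs in $Y'$ map to pairs in $Y$;*
* *every neutral word of $Y'$ maps to a neutral word of $Y$ that contains a letter of $B$.*

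*Proof.* **Step 1: normalizing a weight.** Let $c(w)$ count the letters of $w$ lying in $B$. Let $D_n$ be the maximum of $c$ on words of $Y$ of length $n$. This sequence is subadditive, and $\kappa=\lim D_n/n$ is positive by hypothesis.

Let $n\ge2N$, let $w$ realize $D_n$, and choose $(\alpha,w\beta)\in Y$. Cut $w$ as in Lemma 1 with $h=1$. Then $(w_i\alpha,w_{-i}\beta)\in Y$ for $i>0$. By (S3), there is an exchange such that all $\bar w_iw_{\pi i}$ are words of $Y$. Their weights have average $D_n$. So $n$ spreads, with $|n_i-n|\le2N$.

By Lemma 2, $\kappa$ is rational, and
$$b(w)=c(w)-\kappa|w|$$
is bounded above on words of $Y$, say by $M\ge0$. The values of $b$ lie in the discrete group $\Lambda=\mathbb Z+\kappa\mathbb Z$.

**Step 2: maximizing pairs.** For a ray $\beta$ of $Y$, put
$$F(\beta)=\limsup_n b(\beta[n])\in\Lambda\cup\{-\infty\}.$$
Then $F\le M$, and $F(w\beta)=b(w)+F(\beta)$ whenever $w\beta$ is a ray of $Y$.

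Some pair in $Y$ has $F$ finite on both rays. Indeed, $D_{2n}\ge2n\kappa$, so there is a word $\bar u_nv_n$ of $Y$ with $|u_n|=|v_n|=n$ and $b(\bar u_nv_n)\ge0$. Each of its factors has $b\ge-2M$. Extend $(u_n,v_n)$ to a pair in $Y$ and take a convergent subsequence. Every prefix of either limit ray has $b\ge-2M$.

By discreteness of $\Lambda$, the function $F(\alpha)+F(\beta)$ therefore attains a finite maximum $\mu$ on $Y$. Let $Y_0$ be the set of maximizing pairs. It satisfies (S1), and it satisfies (S2) because $b(s)=b(\bar s)$.

It also satisfies (S3). Suppose that all $(\gamma_i,\gamma_{-i})$ lie in $Y_0$, and take the exchange provided by $Y$. The numbers $F(\gamma_i)+F(\gamma_{\pi i})$ are at most $\mu$ and have average $\mu$, so all equal $\mu$.

**Step 3: recording signs in the letters.** For a ray of $Y_0$, put $\sigma(\beta)=\operatorname{sgn}(F(\beta)-\mu/2)$. Then $\sigma(\alpha)=-\sigma(\beta)$ for $(\alpha,\beta)\in Y_0$. Let
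$$A'=A\times\{-1,0,1\}^2,\qquad\overline{(s,e,e')}=(\bar s,e',e),$$
with the projection to $A$. Code each ray $\beta$ of $Y_0$ by the ray $\beta^\sharp$ with letters
$$\beta^\sharp_k=\big(\beta_k,\ \sigma(T^{k-1}\beta),\ -\sigma(T^k\beta)\big).$$

The set $\{(\alpha^\sharp,\beta^\sharp):(\alpha,\beta)\in Y_0\}$ inherits (S1) and (S3). To check (S2), let $(\alpha,s\beta)\in Y_0$. Then
$$(s\beta)^\sharp=\big(s,\sigma(s\beta),-\sigma(\beta)\big)\,\beta^\sharp,\qquad(\bar s\alpha)^\sharp=\big(\bar s,-\sigma(\beta),\sigma(s\beta)\big)\,\alpha^\sharp,$$
and these two initial letters are interchanged by the involution. The closure $Y'$ of this set is therefore a system. It projects into $Y$, since $Y$ is closed.

Define $\varepsilon'(s,e,e')=\varepsilon(s)$ if $\varepsilon(s)\ne0$, and $\varepsilon'(s,e,e')=e$ otherwise. This is a sign on $Y'$.

Taking the closure creates no new finite words. So a neutral word of $Y'$ has the form $\beta^\sharp[k]$, with $\beta$ a ray of $Y_0$ and $k\ge1$. Its neutrality says that $\beta[k]$ is neutral in $Y$ and that $\sigma(\beta)=\sigma(T^k\beta)=0$. Hence $b(\beta[k])=F(\beta)-F(T^k\beta)=0$, which gives $c(\beta[k])=\kappa k>0$. Thus $\beta[k]$ contains a letter of $B$. ∎

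**Proposition 7.** *There is no bad system.*

*Proof.* Suppose there is one. By Lemma 5, among all signed bad systems over all alphabets there is a largest gap $q\le2N+1$. Choose $(Y,\varepsilon)$ with gap $q$ and with alphabet $A$ as small as possible.

Fix $a\in A$. The pairs in $Y$ whose rays both avoid $\{a,\bar a\}$ form a closed set satisfying (S1)–(S3). If it were nonempty, it would be a signed bad system with gap at least $q$ on a smaller alphabet. So it is empty. By compactness, every sufficiently long word of $Y$ contains $a$ or $\bar a$.

Let $Z=\{a\in A:\varepsilon(a)=0\}$. The gap is finite, so some pair in $Y$ has both signs zero. By (S1), $|Z|\ge2$. If $Z=\{a,a'\}$, every such pair has one ray beginning with $a$ and the other with $a'$. Redefining $\varepsilon(a)=1$ and $\varepsilon(a')=-1$ then gives a sign with infinite gap, contrary to Lemma 5. So $|Z|\ge3$.

Apply Lemma 6 once for each $a\in Z$, taking for $B$ the preimage of $\{a,\bar a\}$ in the current alphabet. Its hypothesis persists, because words project to words of $Y$ of the same length. The resulting signed system $Y''$ is bad, since a ray fixed by $T^k$ projects to a ray fixed by $T^k$.

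Every neutral word of $Y''$ projects to a neutral word $w=s_1\cdots s_k$ of $Y$ that contains $a$ or $\bar a$ for every $a\in Z$. Choose $a\in Z\setminus\{s_1,\bar s_k\}$. Then either $s_j=a$ for some $j>1$, or $\bar s_j=a$ for some $j<k$. In both cases, (4) shows that $w$ is a concatenation of two neutral words. So $k\ge2q$.

Thus $Y''$ has gap at least $2q$, contradicting the maximality of $q$. ∎

*Proof of Theorem 4.* By (L2) and Lemma 1 with $h=1$, if $\mathcal L$ contains a word of length $n\ge2N$, then it contains a longer word. So $\mathcal L$ contains words of every length. By compactness,
$$Y=\{(\alpha,\beta):\overline{\alpha[n]}\,\beta[n]\in\mathcal L\text{ for all }n\}$$
is nonempty. It is closed, and (S1) and (S2) follow from (L1).

For (S3), apply (L2) to the prefixes $\gamma_i[n]$. One exchange works for infinitely many $n$, and hence for all $n$ by closure under factors.

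So $Y$ is a system. By Proposition 7 it has a ray $www\cdots$ with $1\le|w|\le2N$. All powers of $w$ then lie in $\mathcal L$. ∎

## 5. Proof of Theorem B

Let $A$ consist of the letters $g_j$ and their formal inverses, with the given weight $c$. Put
$$D_n=\max_{|w|=n}\Delta_x(w).$$
This sequence is subadditive and bounded below by $-n\max_j r_j$. Hence $\kappa=\lim D_n/n$ is finite, and $D_n\ge n\kappa$. The number $\kappa$ does not depend on $x$.

Let $n\ge2N$, and cut a word $w$ realizing $D_n$ as in Lemma 1 with $h=1$. Each $\bar w_iw_{-i}$ is $w$ or $\bar w$, so (2) shows that $n$ spreads.

**Case $\kappa\le0$.** Lemma 2(a) with $t=0$ gives $\sup_w\Delta_x(w)=\max_{|w|<2N}\Delta_x(w)$. By Lemma 3, $P$ is nonempty and the distance formula holds. For $p\in P$, every word satisfies $\tau(w)\le d(p,wp)\le c(w)$.

**Case $\kappa>0$.** Here $D_n\to\infty$, so $P=\emptyset$ by Lemma 3. We must find $w$ with $|w|\le2N$ and $\tau(w)>c(w)$.

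Put $c'(w)=c(w)+\kappa|w|$. Lemma 2(a) with $t=\kappa$ and Lemma 3 give a point $p$ with $d(p,sp)\le c'(s)$ for all letters. Hence $d(p,wp)\le c'(w)$ for all words. Let
$$\mathcal L=\{w:d(p,wp)=c'(w)\}.$$
Property (L1) follows from the triangle inequality and the positivity of $c'$ on letters. Property (L2) follows from (2) for $p$ and $c'$: the left side is zero and every term on the right is nonpositive. The inequality $D_{2N}\ge2N\kappa$, taken at the base point $p$, shows that $\mathcal L$ contains a word of length $2N$.

By Theorem 4, all powers of some $w$ with $1\le|w|\le2N$ lie in $\mathcal L$. Therefore $\tau(w)=c'(w)>c(w)$. ∎

## 6. Proof of Theorem D

**Lemma 8.** *Put $K=400N^2$. Every isometry $g$ and point $x$ of an $(N,\delta)$-hyperbolic space satisfy*
$$\tau(g)\ge d(x,g^{2N}x)-(2N-1)\,d(x,gx)-K\sqrt{2N}\,\delta.$$

*Proof.* We may assume $\delta>0$, since the case $\delta=0$ follows by taking a limit. Let $D_n$ be the maximum of $d(x,wx)$ over words of length $n$ in $g,\bar g$. Then $D_n/n\to\tau=\tau(g)$, and $D_n\le nD_1$. For $t>\tau$, let $n\ge0$ maximize
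$$\psi(n)=D_n-tn-K\delta\sqrt n.$$

Suppose $n\ge2N$. Cut a word realizing $D_n$ as in Lemma 1, with $h=\lfloor n/(2N)\rfloor\ge n/(4N)$. By (2) with zero weight, we obtain lengths $n_i\le2n$ of average $n$ such that $\sum D_{n_i}\ge|I|D_n-2\delta$ and some $|n_i-n|\ge h$. Then
$$|I|\sqrt n-\sum_i\sqrt{n_i}=\sum_i\frac{(\sqrt{n_i}-\sqrt n)^2}{2\sqrt n}\ge\frac{h^2}{12n^{3/2}}\ge\frac1{192N^2}>\frac2K.$$
It follows that $\sum\psi(n_i)>|I|\psi(n)$, a contradiction.

So $n<2N$, and $\psi(2N)\le\max_{k<2N}k(D_1-t)$. Letting $t$ decrease to $\tau\le D_1$ gives
$$D_{2N}-2N\tau-K\delta\sqrt{2N}\le(2N-1)(D_1-\tau),$$
which implies the claim. ∎

*Proof of Theorem D.* Suppose no constant works. Then there are $(N,\delta_j)$-hyperbolic spaces $X_j$ and finite symmetric sets $S_j$ with $\ell(S_j)-\lambda_{2N}(S_j)>j\delta_j$. Passing to injective hulls and rescaling, we may assume that $X_j$ is injective and that
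$$\ell(S_j)-\lambda_{2N}(S_j)=1,\qquad\delta_j\to0. \tag{6}$$

Put $c_j=\ell(S_j)+1/j\ge1$. Since $c_j>\ell(S_j)$, Lemma 3 with constant weight $c_j$ gives $p_j$ with $d(p_j,sp_j)\le c_j$ for all $s\in S_j$. By Fekete's lemma, some product $s_{j,1}\cdots s_{j,2N}$ of elements of $S_j$ moves $p_j$ by at least $2N\ell(S_j)$.

Let the fixed alphabet $\{a_1,\bar a_1,\dots,a_{2N},\bar a_{2N}\}$ act on $X_j$ by $a_k\mapsto s_{j,k}$. Put
$$\Delta_j(w)=d(p_j,wp_j)-c_j|w|\le0.$$
Pass to a subsequence along which $\Delta_j(w)$ converges in $[-\infty,0]$ for every word $w$. Let $\mathcal L$ be the set of words for which the limit is $0$.

Property (L1) holds because $\Delta_j(\bar w)=\Delta_j(w)$, $\Delta_j(uvw)\le\Delta_j(v)$ and $\Delta_j(\bar ss)\le-2$. Property (L2) follows from (2), by taking an exchange that occurs for infinitely many $j$. Also $a_1\cdots a_{2N}\in\mathcal L$.

Theorem 4 gives $w$ with $1\le|w|\le2N$ and $w^{2N}\in\mathcal L$. By Lemma 8, the translation length of $w$ on $X_j$ is at least
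$$2Nc_j|w|-(2N-1)c_j|w|-o(1)=c_j|w|-o(1).$$
Hence $\lambda_{2N}(S_j)\ge\ell(S_j)-o(1)$, contradicting (6).

For the last assertion, apply the inequality to $S^n$. This gives $n\ell(S)\le n\lambda_{2Nn}(S)+C_N\delta$. Divide by $n$ and let $n\to\infty$. ∎

## 7. Sharpness

All examples use $(\mathbb R^N,\|\cdot\|_\infty)$. This space has combinatorial dimension $N$ and is the injective hull of the Helly graph $\mathbb Z^N$.

**Denominators.** Let $1\le q\le N$, and let $a\ge0$ be an integer. As in Haettel's example [H, §3], the automorphism
$$x\mapsto(x_2,\dots,x_q,\,x_1+a,\,x_{q+1},\dots,x_N)$$
has translation length $a/q$. So the translation lengths that occur in Helly graphs of combinatorial dimension $N$ are exactly the nonnegative rationals with denominator at most $N$.

**The length $2N$ in Theorem B and in the identity $L(S)=\lambda_{2N}(S)$.** Let $S=\{s_0,\dots,s_N\}$, where:

* $s_0$ negates $x_1$;
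* $s_k$ swaps $x_k$ and $x_{k+1}$, for $0<k<N$;
* $s_N$ replaces $x_N$ by $1-x_N$.

Define affine functions $\varphi_m$, $m\in\mathbb Z$, by
$$(\varphi_1,\dots,\varphi_{2N})=(x_1,\dots,x_N,1-x_N,\dots,1-x_1),\qquad\varphi_{m+2N}=\varphi_m+1.$$
Precomposition with a generator sends $\varphi_m$ to $\varphi_m$ or $\varphi_{m\pm1}$. Exactly one generator sends $\varphi_m$ to $\varphi_{m+1}$. As $m$ increases, these generators spell the periodic word $W$ with period $s_0s_1\cdots s_Ns_{N-1}\cdots s_1$.

At any point, the differences $\varphi_{m+1}-\varphi_m$ sum to $1$ over a period, so $L(S)\ge1/(2N)$. Equality is attained at the point $p$ with $\varphi_m(p)=(m-\frac12)/(2N)$ for all $m$.

Now $d(p,wp)=\max_m(\varphi_m(wp)-\varphi_m(p))$, and this equals $|w|/(2N)$ only if $w$ is a factor of $W$. If $\tau(w)=|w|/(2N)$, all powers of $w$ are therefore factors of $W$. Since $s_0$ occurs in $W$ exactly once every $2N$ letters, $2N$ divides $|w|$. Hence $\lambda_{2N-1}(S)<L(S)$. The same example, with $\delta=0$, shows that $2N$ is optimal in Theorem D.

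**The distance formulas.** The isometry $g(x)=(-x_N,x_1,\dots,x_{N-1})$ fixes only $0$, and $d(e_1,g^ke_1)$ first equals $2$ at $k=N$. The generators $s_0,\dots,s_{N-1}$ have only $0$ as a common fixed point, and a word in them moving $e_N$ by $2$ has at least $2N-1$ letters. So the ranges $N$ and $2N-1$ in Theorems A and B cannot be reduced.

**A remaining question.** For the mere existence of a hyperbolic word, we do not determine the optimal length. Any $N$ of the generators $s_0,\dots,s_N$ have a common fixed point, so it lies between $N+1$ and $2N$.
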